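\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\de}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Regular poles and constant sums of distances]{Regular poles and the Nikolov--Rafailov conjecture on constant sums of powered distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the sum of the $(2n-2)$-th powers of the distances to $n$ distinct points of the plane is constant along a circle, then the points are the vertices of a regular polygon concentric with the circle. This settles a conjecture of Nikolov and Rafailov for every $n$. We regard each point as a perturbed pole and trade poles for zeros of test polynomials. The method gives a rigidity theorem for all real exponents not smaller than $2n-2$. We close with examples on the r\^ole of the hypotheses.
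\end{abstract}

\maketitle

\section{Introduction}

Sums of powers of the distances from a moving point of a circle to a fixed finite set have been studied since the work of K. Stolarsky \cite{St} (see \cite{AN} for an account of their place in polarization problems). If the set consists of the vertices of a regular $n$-gon concentric with the circle, the sum is constant for each of the exponents $2,4,\ldots,2n-2$. N. Nikolov and R. Rafailov \cite{NR1,NR2} studied this phenomenon and showed that constancy for all these exponents characterizes the regular polygon. They conjectured in \cite{NR2} that the single exponent $2n-2$ is enough.

N. Bosuwan and P. Ruengrot \cite{BR} verified the conjecture when the points are assumed to lie on the circle. Two preprints of December 2026 deal with bounded $n$. The one by Shmalo \cite{Sh} treats at most eighteen points, and the one by T. Khandhawit \cite{Kh} is accompanied by computational certificates reaching $607$. We know these two works only through their bibliographic data, and we use nothing from them. We are not aware of a proof for all $n$, and the purpose of this paper is to give one. It requires no machine computation.

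\begin{theorem}\label{main-intro}
Let $n\geq2$, let $c_1,\ldots,c_n\in\C$ and let $\Gamma$ be a circle. The following are equivalent:
\begin{enumerate}
\item $\sum_{j}|z-c_j|^{2n-2}$ is constant for $z\in\Gamma$,
\item $\sum_{j}|z-c_j|^{2k}$ is constant for $z\in\Gamma$, for each $k=1,\ldots,n-1$,
\item either all the $c_j$ coincide with the centre of $\Gamma$, or they are the vertices of a regular $n$-gon concentric with $\Gamma$.
\end{enumerate}
\end{theorem}

A stronger statement is proved in Theorem \ref{main}. There the exponent is any real number not smaller than $2n-2$, the points may lie in a plane parallel to that of $\Gamma$, and only the first $n-1$ harmonics of the sum are required to vanish.

The difficulty is to show that all the points are at the same distance from the centre. Constancy amounts to the vanishing of $n-1$ weighted power sums, but the weights depend both on the distance and on the order of the power sum.

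Our argument has a point of resemblance with the paper \cite{BCD} of F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal. There the atoms of a Herglotz measure appear as \emph{regular poles} of an infinitesimal generator, their masses satisfy an inequality of Cowen--Pommerenke type, and a duality turns them into boundary zeros. Here a similar exchange of poles for zeros occurs at the level of quadratic forms: a pole, whatever its mass, is invisible to the polynomials which vanish at it. In Section \ref{trade} we measure how many linear conditions, and how much mass, it costs to hide a perturbed pole in this way. In Section \ref{moving} we move the points $c_j$ to an auxiliary circle, where they become perturbed poles. In Section \ref{results} we show that, for the right auxiliary circle, the total cost is too small unless all the points already lie on it. Section \ref{examples} contains the examples.

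Some ingredients are classical. The counting in Lemma \ref{cost} is of the kind used for Fisher-type bounds on spherical designs \cite{DGS}, and it is a form of Rotfel'd's trace inequality \cite{Ro}. We also rely on Schoenberg's description of kernels of negative type \cite{Sch}. We claim no novelty for these, nor for the much easier case in which no point lies outside $\Gamma$ (Remark \ref{inside}). The main new ingredients are the estimates of Proposition \ref{perturbed} and the choice of the auxiliary circle.

\section{Preliminaries}

Throughout, $n\geq2$ is fixed, $m:=n-1$, and $\D$ is the unit disc.

\subsection{Regular poles and dual generators}
Let $\mu\neq0$ be a finite positive measure on $\de\D$ and let
\begin{equation}\label{herglotz}
p(z)=\int\frac{x+z}{x-z}\,d\mu(x).
\end{equation}
Then $G(z)=-zp(z)$ is the infinitesimal generator of a semigroup of holomorphic self-maps of $\D$. In the language of \cite{BCD}, an atom $x$ of $\mu$ is a \emph{regular pole} of $G$ of mass $2\mu(\{x\})$, and it is a boundary regular null point of the \emph{dual generator} $-z/p(z)$. If $\mu$ consists of finitely many atoms $x_j$, then $1/p$ is a rational function with numerator $\prod_j(z-x_j)$.

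\subsection{Toeplitz forms}
Let $p(z)=\gamma_0+2\sum_{k\geq1}\gamma_kz^k$ be a power series with $\gamma_0$ real. We put $\gamma_{-k}:=\overline{\gamma_k}$ and define the Hermitian matrix
\[
T[p]:=\frac1n\,(\gamma_{a-b})_{a,b=0}^{m}.
\]
It depends real-linearly on $p$, its trace is $p(0)$, and $T[p]=I$ if and only if $p(z)=n+O(z^n)$. Replacing $p(z)$ by $p(\overline\zeta z)$, with $|\zeta|=1$, conjugates $T[p]$ by a diagonal unitary matrix.

We identify $\C^n$ with the space of polynomials of degree at most $m$. If $p$ is given by \eqref{herglotz}, then
\begin{equation}\label{form}
\la T[p]f,f\ra=\frac1n\int|f|^2\,d\mu .
\end{equation}

\subsection{Sequences of negative type}
A real sequence $(\psi_k)_{k=0}^m$ with $\psi_0=0$ is of \emph{negative type} if $\sum_{a,b=0}^m\psi_{|a-b|}x_ax_b\leq0$ for all real $x_0,\ldots,x_m$ with zero sum. By Schoenberg's theorem \cite{Sch}, this holds if and only if there are vectors $v_0,\ldots,v_m$ in a Euclidean space such that
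\begin{equation}\label{embed}
\psi_{|a-b|}=|v_a-v_b|^2 .
\end{equation}
In particular $\psi_k\geq0$. By Schur's product theorem, the matrices with entries $\cosh(2\la v_a,v_b\ra)$ and $\sinh(2\la v_a,v_b\ra)$ are positive semidefinite. Note that
\begin{equation}\label{coshsinh}
e^{\pm\psi_{|a-b|}}=e^{\pm|v_a|^2}e^{\pm|v_b|^2}\bigl(\cosh(2\la v_a,v_b\ra)\mp\sinh(2\la v_a,v_b\ra)\bigr).
\end{equation}
Hence $(e^{-\psi_{|a-b|}})$ is positive semidefinite as well.

\section{Trading poles for zeros}\label{trade}

\subsection{The cost of a power series}

\begin{definition}
The \emph{cost} $\kappa(p)$ is the infimum of $N+\tr B$ over all integers $N\geq0$ and all positive semidefinite matrices $B$ such that
\[
\la T[p]f,f\ra\leq\la Bf,f\ra
\]
for every $f$ in some subspace of $\C^n$ of codimension at most $N$.
\end{definition}

The cost does not change when $p(z)$ is replaced by $p(\overline\zeta z)$, $|\zeta|=1$.

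\begin{lemma}\label{cost}
The cost has the following properties.
\begin{enumerate}
\item If $T[p]\geq0$, then $\kappa(p)\leq p(0)$.
\item If $p(z)=w\frac{x+z}{x-z}+O(z^n)$ with $w>0$ and $x\in\de\D$, then $\kappa(p)\leq1$.
\item If a finite sum satisfies $\sum_jp_j(z)=n+O(z^n)$, then $\sum_j\kappa(p_j)\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $N=0$ and $B=T[p]$. For (2), take $N=1$ and $B=0$: by \eqref{form}, the form of $T[p]$ vanishes on the polynomials with a zero at $x$.

For (3), let $N_j$, $B_j$ and a subspace $V_j$ be as in the definition of $\kappa(p_j)$. Let $\{f_l\}$ be an orthonormal basis of $V:=\bigcap_jV_j$. Since $\sum_jT[p_j]=I$, we get
\[
n-\sum_jN_j\leq\dim V=\sum_j\sum_l\la T[p_j]f_l,f_l\ra\leq\sum_j\tr B_j.\qedhere
\]
\end{proof}

\begin{remark}\label{flat}
When (2) is applied to several poles, the common subspace consists of the multiples of the numerator of the dual generator. The lemma sharpens the Cowen--Pommerenke bound on masses (see \cite{CP} and \cite[Section 3]{BCD}) for generators which are flat at the origin. Indeed, suppose that $G(z)=-nz+O(z^{n+1})$ has a regular pole of mass $2w$. Splitting off the corresponding atom gives $n\leq1+(n-w)$, so $w\leq1$.
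\end{remark}

\subsection{Perturbed poles}

\begin{definition}
A sequence $\psi=(\psi_k)_{k=0}^m$ is \emph{admissible} if it is of negative type and $\psi_k\leq\frac km\psi_m$ for all $k$. For such a sequence and for $w>0$ we set
\[
p^{\pm}_{w,\psi}(z):=w+2w\sum_{k=1}^me^{\pm\psi_k}z^k .
\]
\end{definition}

For $\psi=0$ this is, up to $O(z^n)$, a single pole at $1$. We always have $T[p^-_{w,\psi}]\geq0$, whereas $T[p^+_{w,\psi}]$ may be indefinite.

\begin{proposition}\label{perturbed}
Let $w>0$ and let $\psi$ be admissible, with $\psi_m\leq\frac12|\log w|$.
\begin{enumerate}
\item If $w<1$, then $\kappa(p^+_{w,\psi})<(3w+1)/4$.
\item If $w>1$, then $\kappa(p^-_{w,\psi})<(3w+1)/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Translate the vectors in \eqref{embed} so that $v_0+v_m=0$. By the parallelogram law and admissibility,
\[
|v_a|^2=\frac{\psi_a+\psi_{m-a}}2-\frac{\psi_m}4\leq\frac{\psi_m}4 .
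\]
By \eqref{coshsinh}, $T[p^+_{w,\psi}]\leq B$, where $B$ is the positive semidefinite matrix with entries $\frac wne^{|v_a|^2+|v_b|^2}\cosh(2\la v_a,v_b\ra)$. Taking $N=0$ we obtain
\[
\kappa(p^+_{w,\psi})\leq\frac wn\sum_{a=0}^m\frac{1+e^{4|v_a|^2}}2
\leq\frac{w+we^{\psi_m}}2\leq\frac{w+\sqrt w}2<\frac{3w+1}4 .
\]

(2) Write $T:=T[p^-_{w,\psi}]$ and let $N\geq1$ be an integer. Since $N(\lfloor m/N\rfloor+1)\geq n$, we can split $\{0,\ldots,m\}$ into at most $N$ blocks $J$ of consecutive integers with $|J|-1\leq m/N$. Let $P$ be the orthogonal projection onto the vectors which are constant on each block, and let $B:=(I-P)T(I-P)\geq0$. The forms of $T$ and $B$ agree on $\ker P$, which has codimension at most $N$. Moreover,
\[
\tr B=\tr T-\tr(PT)=\frac wn\sum_J\frac1{|J|}\sum_{a,b\in J}\bigl(1-e^{-\psi_{|a-b|}}\bigr).
\]
Now $1-e^{-\psi_k}\leq k\psi_m/m$, and
\[
\sum_{a,b\in J}|a-b|=\frac{|J|^3-|J|}3\leq\frac{|J|^2(|J|-1)}2\leq\frac{|J|^2m}{2N}.
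\]
Thus $\tr B\leq w\psi_m/(2N)$, and therefore
\[
\kappa(p^-_{w,\psi})\leq N+\frac{w\log w}{4N}.
\]

If $1<w\leq e^2$, take $N=1$. The convex function $w\log w-3(w-1)$ vanishes at $1$ and equals $3-e^2<0$ at $e^2$. So it is negative on $(1,e^2]$, which is the required inequality.

If $w>e^2$, take $N=\lceil\frac12\log w\rceil$. The cost is then at most $1+\frac12\log w+\frac w2$. This is smaller than $(3w+1)/4$, because $w-2\log w$ is increasing for $w>2$ and $e^2-4>3$.
\end{proof}

\section{Moving the points to a circle}\label{moving}

In this section we fix real numbers $\al\geq m$ and $h\geq0$.

\subsection{The Fourier coefficients of the kernel}
For $\tau\geq0$ and $0\leq k\leq m$ let
\[
\varphi_k(\tau):=\frac1{2\pi}\int_0^{2\pi}(\cosh\tau+\cos\theta)^\al\cos k\theta\,d\theta,\qquad
\chi_k:=\frac{\varphi_k}{\varphi_0}.
\]
For $f\in C^k[-1,1]$, Jacobi's formula states that
\[
\int_0^\pi f(\cos\theta)\cos k\theta\,d\theta=\frac1{(2k-1)!!}\int_0^\pi f^{(k)}(\cos\theta)\sin^{2k}\theta\,d\theta .
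\]
Hence, for $\tau>0$ and by continuity for $\tau=0$,
\begin{equation}\label{jacobi}
\varphi_k(\tau)=C_k\int_0^\pi(\cosh\tau+\cos\theta)^{\al-k}\sin^{2k}\theta\,d\theta,\qquad C_k>0 .
\end{equation}
Since $\al\geq k$, the function $\varphi_k$ is positive and non-decreasing. Also, $\varphi_k'/\varphi_k\to\al-k$ as $\tau\to\infty$, and $\chi_k\to0$ for $k\geq1$.

\begin{lemma}\label{admissible}
For $0\leq\tau_1\leq\tau_2$, the sequence $\psi_k:=\log\bigl(\chi_k(\tau_1)/\chi_k(\tau_2)\bigr)$ is admissible.
\end{lemma}

\begin{proof}
Let $y_k:=-\chi_k'/\chi_k$, so that $\psi_k=\int_{\tau_1}^{\tau_2}y_k\,d\tau$ and $y_k\to k$ as $\tau\to\infty$. It is enough to prove that $(y_k(\tau))_k$ is admissible for each $\tau>0$.

The function $\Phi:=(\cosh\tau+\cos\theta)^\al$ satisfies
\[
\Phi_{\tau\tau}+\Phi_{\theta\theta}=\al^2(\cosh\tau+\cos\theta)^{\al-1}(\cosh\tau-\cos\theta)=2\al\coth\tau\,\Phi_\tau-\al^2\Phi .
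\]
Hence $\varphi_k''-2\al\coth\tau\,\varphi_k'+(\al^2-k^2)\varphi_k=0$. With $\beta:=\al\coth\tau-\varphi_0'/\varphi_0$, this gives
\begin{equation}\label{ode}
\chi_k''-2\beta\chi_k'=k^2\chi_k,\qquad y_k'=y_k^2+2\beta y_k-k^2 .
\end{equation}
Now $2^\al e^{-\al\tau}\varphi_0(\tau)$ is the mean of the subharmonic function $|1+z|^{2\al}$ on the circle $|z|=e^{-\tau}$, so it is non-increasing in $\tau$. Thus $\varphi_0'/\varphi_0\leq\al$ and $\beta>0$.

We first check that the sequence is of negative type. Fix $\sigma>0$ and real numbers $x_0,\ldots,x_m$, and put
\[
u(\tau,\theta):=\sum_{a,b=0}^mx_ax_b\frac{\chi_{|a-b|}(\tau)}{\chi_{|a-b|}(\sigma)}\,e^{i(a-b)\theta},\qquad\tau\geq\sigma .
\]
This function is real, and by \eqref{ode} it solves $u_{\tau\tau}+u_{\theta\theta}-2\beta u_\tau=0$. It equals $|\sum_ax_ae^{ia\theta}|^2$ for $\tau=\sigma$, and it tends uniformly to $\sum_ax_a^2$ as $\tau\to\infty$. By the minimum principle, $u\geq0$. If $\sum_ax_a=0$, then $u(\sigma,0)=0$, and therefore
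\[
0\leq u_\tau(\sigma,0)=-\sum_{a,b}y_{|a-b|}(\sigma)x_ax_b .
\]
Hence $(y_k(\sigma))_k$ is of negative type. In particular $y_k\geq0$.

Next, $y_m\leq m$. Otherwise, by \eqref{ode}, $y_m$ would increase from some point where it exceeds $m$, and it could not tend to $m$.

Finally, let $t:=k/m$ and $d:=y_k-ty_m$. By \eqref{ode},
\[
d'=(y_k+ty_m+2\beta)\,d+t(1-t)(m^2-y_m^2).
\]
If $d$ were positive at some point, it would increase from that point on. But $d\to0$ as $\tau\to\infty$. Hence $y_k\leq\frac kmy_m$.
\end{proof}

\subsection{The perturbed pole attached to a point}
For $r>0$ define $\tau(r)\geq0$ and $A_k(r)>0$ by
\[
\cosh\tau(r)=\frac{1+h+r^2}{2r},\qquad A_k(r):=(2r)^\al\varphi_k(\tau(r)).
\]
We also put $\tau(0):=\infty$, $A_0(0):=(1+h)^\al$ and $A_k(0):=0$ for $k\geq1$. Let $c=r\zeta$ with $|\zeta|=1$. For $r>0$ and $z\in\de\D$ we have $|z-c|^2+h=2r(\cosh\tau(r)-\Re\overline\zeta z)$. Thus, for all $r\geq0$ and $0\leq k\leq m$,
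\begin{equation}\label{fourier}
\frac1{2\pi}\int_0^{2\pi}(|e^{i\theta}-c|^2+h)^\al e^{-ik\theta}\,d\theta=(-\overline\zeta)^kA_k(r).
\end{equation}

Let $r_*:=\sqrt{1+h}$. The function $\tau$ decreases strictly on $(0,r_*]$, increases strictly on $[r_*,\infty)$, and satisfies $\tau(r)=\tau(r_*^2/r)$.

By \eqref{fourier}, $A_0(|c|)$ is a strictly convex radial function of $c$. So $A_0$ is continuous and strictly increasing. Since $A_0(r)=(r/r_*)^{2\al}A_0(r_*^2/r)$, it also follows that
\begin{equation}\label{growth}
A_0(r)/r^{2\al}\ \text{ is decreasing on }(0,\infty).
\end{equation}

\begin{definition}
For $R>0$ and $c=r\zeta$ as above, let
\[
p_{c,R}(z):=\frac{A_0(r)}{A_0(R)}+2\sum_{k=1}^m\frac{A_k(r)}{A_k(R)}(\overline\zeta z)^k .
\]
\end{definition}

\begin{proposition}\label{point}
Let $R>0$, $r=|c|$ and $w:=A_0(r)/A_0(R)$.
\begin{enumerate}
\item If $r=R$, then $p_{c,R}(z)=\frac{\zeta+z}{\zeta-z}+O(z^n)$.
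\item If $\tau(r)\geq\tau(R)$, then $T[p_{c,R}]\geq0$.
\item If $r<R$, or if $r>R$ and $\tau(r)\geq\tau(R)$, then
\[
\kappa(p_{c,R})<\frac{3w+1}4 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is immediate, and so is (2) for $r=0$. For $r>0$ we have
\[
\frac{A_k(r)}{A_k(R)}=w\,\frac{\chi_k(\tau(r))}{\chi_k(\tau(R))}.
\]
By Lemma \ref{admissible} there is an admissible $\psi$ such that $p_{c,R}(z)$ equals $p^-_{w,\psi}(\overline\zeta z)$ if $\tau(r)\geq\tau(R)$, and equals $p^+_{w,\psi}(\overline\zeta z)$ otherwise. This proves (2). For (3) we distinguish three cases.

Assume $r<R$ and $\tau(r)\geq\tau(R)$. Then $w<1$, and by (2) and Lemma \ref{cost}(1) the cost is at most $w<(3w+1)/4$.

Assume $r<R$ and $\tau(r)<\tau(R)$, so that $r>0$ and $w<1$. Since $\varphi_m$ is non-decreasing, \eqref{growth} gives
\[
we^{\psi_m}=\frac{A_m(r)}{A_m(R)}\leq\Bigl(\frac rR\Bigr)^\al\leq\sqrt w .
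\]
Thus $\psi_m\leq\frac12|\log w|$, and Proposition \ref{perturbed}(1) applies.

Assume $r>R$ and $\tau(r)\geq\tau(R)$. Then $w>1$ and, in the same way,
\[
we^{-\psi_m}=\frac{A_m(r)}{A_m(R)}\geq\Bigl(\frac rR\Bigr)^\al\geq\sqrt w .
\]
Now Proposition \ref{perturbed}(2) applies.
\end{proof}

\section{The main results}\label{results}

\begin{theorem}\label{main}
Let $n\geq2$, $\al\geq n-1$ and $h\geq0$. Let $c_1,\ldots,c_n\in\C$, not necessarily distinct, and let
\[
U(z):=\sum_{j=1}^n(|z-c_j|^2+h)^\al,\qquad z\in\de\D .
\]
The following are equivalent:
\begin{enumerate}
\item the Fourier coefficients of $U$ of orders $1,\ldots,n-1$ vanish,
\item either $c_1=\cdots=c_n=0$, or the $c_j$ are the vertices of a regular $n$-gon centred at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $c_j=r_j\zeta_j$ with $|\zeta_j|=1$. By \eqref{fourier}, condition (1) reads
\begin{equation}\label{equations}
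\sum_{j=1}^nA_k(r_j)\overline{\zeta_j}^{\,k}=0,\qquad k=1,\ldots,m .
\end{equation}
It is clear that (2) implies \eqref{equations}.

Assume \eqref{equations}. If all the $r_j$ have the same positive value, then the power sums of the $c_j$ of orders $1,\ldots,n-1$ vanish. By Newton's identities, $\prod_j(z-c_j)=z^n-\lambda$ for some $\lambda\neq0$, and (2) holds. It remains to rule out that the $r_j$ are not all equal.

Suppose that they are not. Since $A_0$ is continuous and strictly increasing, there is a unique $R>0$ such that
\[
A_0(R)=\frac1n\sum_{j=1}^nA_0(r_j).
\]
Let $w_j:=A_0(r_j)/A_0(R)$, so that $\sum_jw_j=n$.

We claim that
\begin{equation}\label{claim}
r_j>R\quad\text{implies}\quad\tau(r_j)\geq\tau(R).
\end{equation}
Assume that this fails for some $j$. Then $R<r_*$, and the set where $\tau(r)<\tau(R)$ is the interval $(R,r_*^2/R)$. Choose $i$ such that $\tau(r_i)$ is minimal. Then $r_i$ belongs to this interval, so $w_i>1$. Put $q_l:=w_i\,p_{c_l,r_i}$ for $l=1,\ldots,n$. We have $q_l(0)=w_l$, and \eqref{equations} gives $\sum_lq_l(z)=n+O(z^n)$. By Proposition \ref{point}, all the matrices $T[q_l]$ are positive semidefinite, and $q_i$ is a single pole up to $O(z^n)$. Lemma \ref{cost} now yields
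\[
n\leq1+\sum_{l\neq i}w_l=n+1-w_i<n .
\]
This contradiction proves \eqref{claim}.

Now put $p_j:=p_{c_j,R}$. By \eqref{equations} and the choice of $R$, we have $\sum_jp_j(z)=n+O(z^n)$. If $r_j=R$, then $w_j=1$ and $p_j$ is a single pole up to $O(z^n)$, so $\kappa(p_j)\leq1=(3w_j+1)/4$. If $r_j\neq R$, then \eqref{claim} and Proposition \ref{point}(3) give $\kappa(p_j)<(3w_j+1)/4$. The second case occurs for at least one $j$. Hence, by Lemma \ref{cost}(3),
\[
n\leq\sum_{j=1}^n\kappa(p_j)<\sum_{j=1}^n\frac{3w_j+1}4=n,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-intro}]
After a similarity we may assume that $\Gamma=\de\D$. Theorem \ref{main}, with $\al=n-1$ and $h=0$, shows that (1) implies (3). If (3) holds, each sum in (2) is a trigonometric polynomial of degree less than $n$ which is invariant under the rotation by $2\pi/n$, so it is constant. Finally, (2) contains (1).
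\end{proof}

\begin{remark}\label{inside}
If $h=0$ and all the $c_j$ lie in the closed unit disc, the argument for \eqref{claim} already shows that no $r_j$ exceeds $R$, and this ends the proof. That argument is just the bound of Remark \ref{flat}. Proposition \ref{perturbed} is needed only when some point lies outside the circle.
\end{remark}

The theorem also determines the least size of a configuration with a constant sum.

\begin{corollary}
Let $k\geq1$ be an integer and let $\Gamma\subset\mathbb R^3$ be a circle. Let $X$ be a non-empty finite multiset contained in the plane of $\Gamma$ or in a parallel plane, with no point on the axis of $\Gamma$. If $\sum_{x\in X}|z-x|^{2k}$ is constant for $z\in\Gamma$, then $X$ has at least $k+1$ points. It has exactly $k+1$ points if and only if it is the vertex set of a regular $(k+1)$-gon centred on the axis.
\end{corollary}

\begin{proof}
Normalize so that $\Gamma=\de\D$, and let $\sqrt h$ be the distance between the two planes. If $X$ has at most $k+1$ points, add copies of the point where its plane meets the axis until there are exactly $k+1$. The sum remains constant. By Theorem \ref{main}, with $n=k+1$ and $\al=k$, the enlarged multiset is a non-degenerate regular polygon centred on the axis. In particular, no point was added.
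\end{proof}

\section{Examples}\label{examples}

We conclude by examining the hypotheses.

\begin{example}
No smaller even exponent can replace $2n-2$ in Theorem \ref{main-intro}. For $n\geq3$, take the vertices of a regular $(n-1)$-gon concentric with $\Gamma$, together with the centre. The sum is constant for each of the exponents $2,4,\ldots,2n-4$.
\end{example}

\begin{example}
The number $h$ in Theorem \ref{main} must be the same for all the points. Let $n=3$, $c_1=4$, $c_{2,3}=-1\pm3i$, $h_1=0$ and $h_2=h_3=23$. Then
\[
\sum_jc_j^2=0,\qquad\sum_j(1+|c_j|^2+h_j)\,c_j=17\cdot4-34\cdot2=0 .
\]
These two identities say that $\sum_j(|z-c_j|^2+h_j)^2$ is constant on $\de\D$. The triangle $c_1c_2c_3$ is not equilateral.
\end{example}

\begin{example}
Theorem \ref{main} does not extend to all positive exponents. Let $h=0$ and $c_n=2$, and let $c_1,\ldots,c_{n-1}$ vary in $\D$. For $1\leq k\leq n-1$, the $k$-th Fourier coefficient of $U$, divided by $\al$, is a smooth function of $(\al,c_1,\ldots,c_{n-1})$ near $\al=0$. At $\al=0$ it equals
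\[
-\frac1k\Bigl(2^{-k}+\sum_{j=1}^{n-1}\overline{c_j}^{\,k}\Bigr).
\]
These $n-1$ expressions vanish at $c_j=\frac12e^{2\pi ij/n}$. Their Jacobian with respect to the variables $\overline{c_j}$ is, up to sign, a non-zero Vandermonde determinant. By the implicit function theorem, for every small $\al>0$ condition (1) of Theorem \ref{main} holds for a configuration with one point outside the circle and all the others inside.
\end{example}

\end{document}
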